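\documentclass[11pt,twoside]{article}
\usepackage{mathtools}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumptionF}{Assumption (F)}
\newtheorem*{assumptionT}{Assumption (T)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\om}{\omega}
\newcommand{\stt}{S([t,\infty))}

\title{A short construction of infinite soliton trains\\
for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Coz and Tsai proved that nonlinear Schr\"odinger equations whose
nonlinearity is controlled by two powers have solutions converging at large
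time to a sum of infinitely many fast solitons. We give a short proof of their
theorem, under slightly weaker hypotheses. The profile and the error are
measured in the same intersection of two Lebesgue spaces, where one H\"older
inequality controls both the nonlinearity and the interaction of the solitons.
The fixed point argument rests on the dispersive inequality. Strichartz
estimates are used only afterwards, to bound the Strichartz norm that appears
in the statement.

\smallskip
\noindent{\it Keywords:}\quad soliton train, multi-soliton, dispersive
inequality, nonlinear Schr\"odinger equations.

\smallskip
\noindent{\it 2020 Mathematics Subject Classification:} 35Q55 (35C08, 35Q51).
\end{abstract}

\section{Introduction}\label{sec:intro}

This note concerns the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}\tag{\textsc{nls}}
i\partial_t u+\Delta u+f(u)=0
\end{equation}
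for $u:[0,\infty)\times\R^d\to\C$, in any dimension $d\ge1$.

Its purpose is to give a simpler proof of the main theorem of Le Coz and Tsai
\cite[Theorem 1.2]{LT} on the existence and uniqueness of \emph{infinite
soliton trains}. The model case is $f(u)=|u|^{\alpha_1}u-|u|^{\alpha_2}u$,
where the two different powers make the choice of function spaces the main
issue. We write $\alpha_{\max}=4/(d-2)$ if $d\ge3$ and $\alpha_{\max}=\infty$
otherwise.

For the integrable cubic equation on the line, finite and infinite trains were
obtained by inverse scattering in \cite{ZS} and \cite{Ka}. Without
integrability, finite trains were constructed by energy and compactness
methods by Merle \cite{Me}, Martel and Merle \cite{MM}, C\^ote, Martel and
Merle \cite{CMM}, and C\^ote and Le Coz \cite{CL}. Le Coz, Li and Tsai
\cite{LLT} introduced a fixed point argument for fast solitons, which gave
infinite trains for a pure power. Le Coz and Tsai \cite{LT} then treated
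general nonlinearities; see also their survey \cite{LT2}. Lin and Tsai
\cite{LinT} refined the estimates, controlled the error in $L^2\cap L^\infty$
in low dimensions, and built trains of mixed dimension.

We begin with the hypotheses and some notation.

\begin{assumptionF}
We have $f(z)=g(|z|^2)z$, where $g:[0,\infty)\to\R$ is continuous, vanishes at
$0$, and is $C^1$ on $(0,\infty)$. For some $C_0>0$ and
$0<\alpha_1\le\alpha_2<\alpha_{\max}$,
\[
|sg'(s)|\le C_0(s^{\alpha_1/2}+s^{\alpha_2/2}),\qquad\forall s>0.
\]
\end{assumptionF}

Let $r_2=2+\alpha_2$, let $r_2'$ be its conjugate exponent, and set
$r_1=(1+\alpha_1)r_2'$. Then $r_1\le r_2$ and
\begin{equation}\label{eq:rk}
\frac{1+\alpha_1}{r_1}=\frac{1+\alpha_2}{r_2}=\frac1{r_2'}.
\end{equation}

By a \emph{bound state} $(\phi,\om)$ we mean a number $\om>0$ and a nonzero
$\phi\in H^1(\R^d)$ with $\Delta\phi+f(\phi)=\om\phi$. Given bound states
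$(\phi_j,\om_j)$, velocities $v_j\in\R^d$ and phases $\gamma_j\in\R$, define
the \emph{solitons} $R_j$ and the \emph{train profile} $R_\infty$ by
\begin{equation}\label{eq:profile}
R_j(t,x)=e^{i(\om_jt+\frac12v_j\cdot x-\frac14|v_j|^2t+\gamma_j)}
\phi_j(x-v_jt),\qquad R_\infty=\sum_{j\in\N}R_j.
\end{equation}
Each $R_j$ solves \eqref{nls}.

\begin{assumptionT}
There are $a>0$ and $D_a>0$ such that the bound states
$(\phi_j,\om_j)_{j\in\N}$ satisfy
\begin{equation}\label{eq:decay}
|\phi_j(x)|\le D_a\,\om_j^{1/\alpha_1}e^{-a\sqrt{\om_j}|x|},
\qquad\forall x\in\R^d,\ \forall j\in\N,
\end{equation}
and
\begin{equation}\label{eq:sum}
\sum_{j\in\N}\om_j^{\frac1{\alpha_1}-\frac d{2r_1}}<\infty.
\end{equation}
\end{assumptionT}

The exponent in \eqref{eq:sum} is positive, because
$r_1/\alpha_1\ge r_2/\alpha_2=1+2/\alpha_2>d/2$. Hence $\om_j\to0$, and
\eqref{eq:sum} remains true with $r_1$ replaced by any $r\in[r_1,\infty]$.

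\subsection{Infinite soliton trains}

Solutions are understood in the sense of distributions. In the class
\eqref{eq:main} below, the proof shows that this is equivalent to the Duhamel
formulation used in \cite{LT}. The Strichartz norm $\stt$ is recalled in
Section \ref{sec:pert}.

\begin{theorem}[Infinite train of solitons]\label{th:main}
Let $d\ge1$, and suppose that \textup{(F)} and \textup{(T)} hold with
\begin{equation}\label{eq:alpha}
\frac{\alpha_2}{2+\alpha_2}\le\alpha_1.
\end{equation}
For every $c_1\in(0,a/2)$ there is $v_\sharp>0$ with the following property.
For any phases $\gamma_j$, and any velocities $v_j$ such that
\begin{equation}\label{eq:speed}
v_*:=\inf_{j\ne k}\sqrt{\om_j}\,|v_k-v_j|\ge v_\sharp,
\end{equation}
equation \eqref{nls} has exactly one solution $u$ on $[0,\infty)$ with
\begin{equation}\label{eq:main}
\norm{(u-R_\infty)(t)}_{L^{r_2}}+\norm{u-R_\infty}_{\stt}\le e^{-c_1v_*t},
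\qquad\forall t\ge0.
\end{equation}
Moreover, $u-R_\infty\in C([0,\infty),L^2(\R^d))$.
\end{theorem}

\begin{remark}[Comparison of the statements]
Theorem \ref{th:main} contains \cite[Theorem 1.2]{LT}. That theorem assumes
(F), \eqref{eq:decay} and \eqref{eq:alpha}, further bounds on $g''$ and
$\nabla\phi_j$, and $\sum_j\om_j^{1/\alpha_1-d/(2r_0)}<\infty$ for an exponent
$r_0$ such that
\begin{equation}\label{eq:r0}
\max\Bigl(1,\frac{d\alpha_1}2\Bigr)<r_0<2+\alpha_1,\qquad
\frac12\le\frac{\alpha_1}{r_0}+\frac1{r_2},\qquad
1<\frac{\alpha_1+1}{r_0}+\frac1{r_2}.
\end{equation}
The first condition forces $\om_j\to0$ and the last says that $r_0<r_1$, so
\eqref{eq:sum} holds. The conclusion in \cite{LT} is existence and uniqueness
in the class \eqref{eq:main} for some $c_1>0$. Here the endpoint $r_0=r_1$ and
every rate $c_1<a/2$ are allowed. The separate theorems of \cite{LT} on
gradient bounds and on kinks are not considered in this note.
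\end{remark}

\begin{remark}[Comparison of the proofs]
In \cite{LT} the iteration takes place in a norm combining $L^{r_2}$ with the
Strichartz norms, and the profile is measured in $L^{r_0}\cap L^\infty$. The
source term is estimated once in $L^\infty$ and once in an auxiliary $L^s$,
and then interpolated. The conditions \eqref{eq:r0}, with a lemma showing that
they are compatible, make these spaces fit together. We replace these steps by
two observations.

First, \eqref{eq:alpha} is equivalent to $r_1\ge2$. So, with
$X=L^{r_1}\cap L^{r_2}$, the nonlinearity maps $X$ to $L^{r_2'}$ by
\eqref{eq:rk}, and the Duhamel integral maps $L^{r_2'}$ back to $X$ by
dispersion. The iteration thus closes in $X$, with no Strichartz space and no
exponent to choose.

Second, the source term is bounded pointwise by a multiple of
$e^{-c_1v_*t}(M^{1+\alpha_1}+M^{1+\alpha_2})$, where $M$ is an explicit
envelope of the train which is bounded in $X$. The H\"older inequality used
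for the nonlinearity therefore also controls the source term.
\end{remark}

\begin{remark}[Origin of the ingredients]
We keep the outer scheme of \cite{LLT,LT}: integrate from $t=+\infty$, gain
smallness from an exponential weight, and single out one soliton at each
point. Proposition \ref{prop:pert} extends to two powers the pure power
argument in $L^{\alpha+2}$ of \cite[Section 2]{LLT}. Iterating in an
intersection of Lebesgue spaces by means of the dispersive inequality goes
back to Ginibre and Velo \cite{GV}, and \eqref{eq:TT} is the usual $TT^*$
computation. Exponents of the form $(1+\alpha_k)s$ and a bound like the middle
term of \eqref{eq:Hchain} occur in \cite[Lemma 3.4]{LinT} and its proof, which
still proceeds by interpolation. Trading part of the spatial decay for decay
in time is done for the gradient of the source term in \cite[Lemma 4.4]{LT}.
\end{remark}

Section \ref{sec:pert} shows that an approximate solution bounded in $X$ is
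close to an exact one. Section \ref{sec:train} applies this to $R_\infty$ and
proves Theorem \ref{th:main}.

\section{The perturbation argument in Lebesgue spaces}\label{sec:pert}

Throughout this section we assume (F) and \eqref{eq:alpha}. The latter can be
written $(1+\alpha_1)(2+\alpha_2)\ge2(1+\alpha_2)$, so that
\begin{equation}\label{eq:order}
2\le r_1\le r_2.
\end{equation}

We quote two linear estimates. Let $\theta=d(\frac12-\frac1{r_2})$, which lies
in $(0,1)$ since $0<\alpha_2<\alpha_{\max}$. The \emph{dispersive inequality}
(see \cite[Section 2.2]{Ca}) gives
\begin{equation}\label{eq:disp}
\norm{e^{it\Delta}h}_{L^{r_2}}\le|t|^{-\theta}\norm{h}_{L^{r_2'}},
\qquad t\ne0.
\end{equation}
Call $(q,r)\in[2,\infty]^2$ \emph{admissible} if $\frac2q+\frac dr=\frac d2$.
When $d=2$ we also require $r\le r_{\rm Str}$ for a fixed
$r_{\rm Str}\in(r_2,\infty)$, as in \cite{LT}. The norm of $\stt$ is the
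supremum of the norms of $L^q([t,\infty),L^r(\R^d))$ over admissible pairs.
Set
\[
\D F(t)=-i\int_t^\infty e^{i(t-s)\Delta}F(s)\,ds.
\]
As $(2/\theta,r_2)$ is admissible, the \emph{Strichartz estimate}
\cite[Theorem 1.2]{KT} gives
\begin{equation}\label{eq:str}
\norm{\D F}_{\stt}\le C_S\norm{F}_{L^p([t,\infty),L^{r_2'})},
\qquad\frac1p=1-\frac\theta2,
\end{equation}
with $C_S$ independent of $t$ and $F$.

We work in the spaces
\[
X=L^{r_1}\cap L^{r_2},\qquad
\norm{w}_X=\max_{k=1,2}\norm{w}_{L^{r_k}},\qquad Y=L^{r_2'}.
\]
For $Z=X$ or $Y$, let $Z_\lambda$ be the Banach space of measurable functions
on $[0,\infty)\times\R^d$ for which
$\norm{w}_{Z_\lambda}=\operatorname*{ess\,sup}_{t\ge0}
e^{\lambda t}\norm{w(t)}_Z$ is finite.

Put $\ell(s)=2C_0(1+1/\alpha_1)(s^{\alpha_1}+s^{\alpha_2})$. The real
differential of $f$ vanishes at $0$. At $z\neq0$ its norm is at most
$|g(|z|^2)|+2|z|^2|g'(|z|^2)|\le\ell(|z|)$, where we integrated the bound in
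(F) to estimate $g$. Hence
\begin{equation}\label{eq:lip}
|f(z)-f(z')|\le\ell(s)\,|z-z'|\qquad\text{whenever }|z|,|z'|\le s.
\end{equation}
By \eqref{eq:rk} and H\"older's inequality,
$\norm{U^{\alpha_k}w}_Y\le\norm{U}_{L^{r_k}}^{\alpha_k}\norm{w}_{L^{r_k}}$ for
$U\ge0$ and $k=1,2$. Adding the two cases gives the only nonlinear estimate we
need:
\begin{equation}\label{eq:holder}
\norm{\ell(U)\,w}_Y\le\ell(\norm{U}_X)\,\norm{w}_X.
\end{equation}

The next lemma leads from $Y$ back to $X$, with a small constant when
$\lambda$ is large.

\begin{lemma}\label{lem:lin}
Let $\lambda\ge1$ and $F\in Y_\lambda$. Then $\eta=\D F$ belongs to
$C([0,\infty),L^2)$, solves $i\partial_t\eta+\Delta\eta+F=0$, and satisfies
\begin{equation}\label{eq:lin}
\norm{\eta(t)}_{L^r}\le\Gamma(1-\theta)\,\lambda^{\theta-1}e^{-\lambda t}
\norm{F}_{Y_\lambda},\qquad\forall t\ge0,\ \forall r\in[2,r_2].
\end{equation}
\end{lemma}

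\begin{proof}
Normalize $\norm{F}_{Y_\lambda}=1$. Since $Y\subset H^{-1}$ by Sobolev
embedding, the integral defining $\eta$ converges in $H^{-1}$, and $\eta$
solves the equation. By \eqref{eq:disp},
\[
\norm{\eta(t)}_{L^{r_2}}\le\int_t^\infty(s-t)^{-\theta}e^{-\lambda s}\,ds
=\Gamma(1-\theta)\,\lambda^{\theta-1}e^{-\lambda t}.
\]
For an interval $I\subset[0,\infty)$, expanding the square and applying
\eqref{eq:disp} to $\langle e^{i(\tau-s)\Delta}F(s),F(\tau)\rangle$ gives
\begin{equation}\label{eq:TT}
\norm[\Big]{\int_Ie^{-is\Delta}F(s)\,ds}_{L^2}^2
\le\iint_{I\times I}|s-\tau|^{-\theta}e^{-\lambda(s+\tau)}\,ds\,d\tau.
\end{equation}
(To justify the expansion, first replace $F$ by $e^{\varepsilon\Delta}F$,
which lies in $L^1_tL^2_x$ and has norm at most $1$ in $Y_\lambda$, and then
let $\varepsilon\to0$.) Short intervals $I$ show that $e^{-it\Delta}\eta(t)$,
hence $\eta(t)$, is continuous in $L^2$. For $I=[t,\infty)$ we obtain
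$\norm{\eta(t)}_{L^2}^2\le\Gamma(1-\theta)\lambda^{\theta-2}e^{-2\lambda t}$.
This implies \eqref{eq:lin} for $r=2$, since
$\Gamma(1-\theta)\lambda^\theta\ge1$. H\"older's inequality gives the
intermediate exponents.
\end{proof}

\begin{proposition}\label{prop:pert}
For every $A>0$ there is $\lambda_*\ge1$ such that the following holds for all
$\lambda\ge\lambda_*$. Suppose that $W$ and $H=i\partial_tW+\Delta W+f(W)$ are
measurable functions on $[0,\infty)\times\R^d$ with
\begin{equation}\label{eq:WH}
\norm{W(t)}_X\le A,\qquad\norm{H(t)}_Y\le Ae^{-\lambda t},
\qquad\forall t\ge0.
\end{equation}
Then \eqref{nls} has exactly one solution $u=W+\eta$ such that
\begin{equation}\label{eq:eta}
\norm{\eta(t)}_{L^{r_2}}+\norm{\eta}_{\stt}\le e^{-\lambda t},
\qquad\forall t\ge0.
\end{equation}
Moreover, $\eta\in C([0,\infty),L^2)$.
\end{proposition}

\begin{proof}
The function $W+\eta$ solves \eqref{nls} if and only if
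\[
i\partial_t\eta+\Delta\eta+N(\eta)=0,\qquad N(\eta)=f(W+\eta)-f(W)+H.
\]
Let $\mathcal B$ be the closed unit ball of $X_\lambda$. For
$\eta,\zeta\in\mathcal B$, apply \eqref{eq:lip} and \eqref{eq:holder} with
$U=|W|+|\eta|+|\zeta|$ to get
\[
\norm{N(\eta)-N(\zeta)}_{Y_\lambda}\le\ell(A+2)\norm{\eta-\zeta}_{X_\lambda}.
\]
As $N(0)=H$, the constant $K=A+\ell(A+2)$ bounds both the size and the
Lipschitz constant of $N:\mathcal B\to Y_\lambda$. Choose $\lambda_*\ge1$ with
\[
K\max\bigl(\Gamma(1-\theta),C_S\bigr)\,\lambda_*^{\theta-1}\le\tfrac12.
\]
By Lemma \ref{lem:lin} and \eqref{eq:order}, the map $\eta\mapsto\D N(\eta)$
sends $\mathcal B$ into itself and is $\frac12$-Lipschitz. It has a unique
fixed point $\eta$. By the same lemma, $W+\eta$ solves \eqref{nls}, $\eta$ is
continuous in $L^2$, and $\norm{\eta(t)}_{L^{r_2}}\le\frac12e^{-\lambda t}$
for all $t\ge0$. The other half of \eqref{eq:eta} follows from \eqref{eq:str},
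since $1/p\ge1-\theta$:
\[
\norm{\eta}_{\stt}\le C_SK(p\lambda)^{-1/p}e^{-\lambda t}
\le\tfrac12e^{-\lambda t}.
\]

For uniqueness, let $W+\zeta$ be any solution with $\zeta$ satisfying
\eqref{eq:eta}. The pair $(\infty,2)$ is admissible, so
$\norm{\zeta(t)}_{L^2}\le e^{-\lambda t}$ for almost every $t$, and
$\zeta\in\mathcal B$ by \eqref{eq:order}. Then $\zeta-\D N(\zeta)$ is a
solution in $L^\infty_tL^2_x$ of the free Schr\"odinger equation. Its $L^2$
norm is constant in time and, by \eqref{eq:lin}, tends to $0$. Hence
$\zeta=\D N(\zeta)$, and so $\zeta=\eta$.
\end{proof}

\section{Construction of the train}\label{sec:train}

It remains to verify \eqref{eq:WH} for $W=R_\infty$ and $\lambda=c_1v_*$, with
$A$ independent of the velocities and phases. Since
$\sum_j\om_j^{1/\alpha_1}<\infty$, the series $\sum_jR_j$ and $\sum_jf(R_j)$
converge uniformly by \eqref{eq:decay} and \eqref{eq:lip}. We may therefore
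add the equations of the $R_j$, and the source term is
\[
H=i\partial_tR_\infty+\Delta R_\infty+f(R_\infty)
=f(R_\infty)-\sum_{j\in\N}f(R_j).
\]
Let $b=a-2c_1>0$, and define the \emph{envelope} of the train by
\[
M=\sum_{j\in\N}M_j,\qquad
M_j(t,x)=D_a\,\om_j^{1/\alpha_1}e^{-b\sqrt{\om_j}|x-v_jt|}.
\]

\begin{lemma}\label{lem:source}
On $[0,\infty)\times\R^d$ we have
\[
|R_\infty|\le M,\qquad|H|\le2e^{-c_1v_*t}\,\ell(M)\,M.
\]
\end{lemma}

\begin{proof}
Fix $(t,x)$ and put $y_j=\sqrt{\om_j}\,|x-v_jt|$. By \eqref{eq:decay},
$|R_j|\le e^{-2c_1y_j}M_j$. In particular $\sum_j|R_j|\le M$.

At most one index satisfies $y_j<v_*t/2$. Indeed, if two indices $j\ne k$ did,
the definition of $v_*$ would make both $|x-v_jt|$ and $|x-v_kt|$ smaller than
$t|v_j-v_k|/2$, contradicting the triangle inequality. So there is an index
$m$ such that $|R_j|\le e^{-c_1v_*t}M_j$ for all $j\ne m$. By \eqref{eq:lip}
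and $f(0)=0$,
\begin{equation}\label{eq:Hchain}
\begin{split}
|H|&\le|f(R_\infty)-f(R_m)|+\sum_{j\ne m}|f(R_j)|\\
&\le2\ell(M)\sum_{j\ne m}|R_j|\le2e^{-c_1v_*t}\,\ell(M)\,M,
\end{split}
\end{equation}
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By the triangle inequality and scaling,
\[
\norm{M(t)}_X\le B:=D_a\max_{k=1,2}\Bigl(\norm{e^{-b|x|}}_{L^{r_k}}
\sum_{j\in\N}\om_j^{\frac1{\alpha_1}-\frac d{2r_k}}\Bigr).
\]
The constant $B$ is finite by (T) and does not depend on $t$, $(v_j)$ or
$(\gamma_j)$. Lemma \ref{lem:source} and \eqref{eq:holder} give
\[
\norm{R_\infty(t)}_X\le B,\qquad\norm{H(t)}_Y\le2B\ell(B)\,e^{-c_1v_*t}.
\]
Let $\lambda_*$ be given by Proposition \ref{prop:pert} for $A=B+2B\ell(B)$,
and set $v_\sharp=\lambda_*/c_1$. If $v_*\ge v_\sharp$, the proposition
applies with $W=R_\infty$ and $\lambda=c_1v_*$, and its conclusion is that of
the theorem.
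\end{proof}

\end{document}
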